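\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cK}{\check{\mathbf{K}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\mss}{m^{\star\star}}
\newcommand{\f}{\mathrm{f}}

\begin{document}

\title{Hamiltonians for $N+1$ Fermions with Two- and Three-Body Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
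\maketitle

\begin{abstract}
We study $N$ identical fermions of unit mass coupled to a particle of mass $m$ by a zero-range force with infinite scattering length. For $N=2$ and $(13.607)^{-1}<m<\mss\simeq(8.62)^{-1}$, one can impose an extra boundary condition at the triple coincidence point, which describes a three-body resonance. Nishida, Son and Tan based a universal Fermi gas on this condition, assuming that the system stays stable when particles are added.

We prove this assumption for $N=3$ and $N=4$, with $m$ in a left neighborhood of $\mss$. We construct the self-adjoint Hamiltonians, describe their domains, and show that their spectrum starts exactly at the three-particle threshold. The same holds for every $N$ for which the model without three-body resonance is strictly stable at $\mss$, in a window of masses depending only on the margin of stability. To verify this hypothesis, we extend the proven range of stable mass ratios from $5.29$ to $10$ for $N=3$, and from $3.12$ to $8.7$ for $N=4$.
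\end{abstract}

\section{Introduction}

In a mixture of heavy and light fermions at unitarity, the two-body interaction carries no length scale. Nishida, Son and Tan \cite{NST} observed that for mass ratios between $8.62$ and $13.6$ the interaction of two heavy particles and a light one can be tuned to resonance as well. This leads to a second scale-invariant gas. The first question they raise about it is whether it collapses. They single out three heavy fermions and one light particle as the delicate case, and then assume stability. The question is a real one: finite-range models show four- and five-body resonances in this range of masses \cite{BD,GC}. We refer to \cite{C} for a review of stability problems for zero-range Fermi gases.

We address the question for $N$ fermions of mass one and one particle of mass $m$, formally described by
\[
\mathcal H=-\frac1{2m}\Delta_{\xv_0}-\frac12\sum_{i=1}^N\Delta_{\xv_i}+g\sum_{i=1}^N\delta(\xv_i-\xv_0).
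\]
We remove the center of mass and a constant factor, and work throughout in the Fourier variables conjugate to $\xv_i-\xv_0$. Thus the Sobolev spaces $H^r$ are weighted $L^2$ spaces. A subscript $\f$ indicates antisymmetry, and $k=|\kv|$. Set
\[
n=N-1,\qquad \theta=\frac1{m+1},\qquad b=\frac1{m+2}.
\]
The free Hamiltonian on $L^2_\f(\R^{3N})$ is multiplication by
\[
h(\kv_1,\dots,\kv_N)=(1-\theta)\sum_i k_i^2+\theta\Big|\sum_i\kv_i\Big|^2 .
\]

Zero-range interactions are described by \emph{charges}, that is, antisymmetric functions $\eta$ of $\K=(\kv_1,\dots,\kv_n)$. For $\la>0$, the potential of $\eta$ is
\[
\G_\la\eta(\kv_1,\dots,\kv_N)=\frac1{h+\la}\sum_{i=1}^N(-1)^{i+1}\eta(\kv_1,\dots,\kv_{i-1},\kv_{i+1},\dots,\kv_N).
\]
Let $L(\K)=\la+\min_\tv h(\tv,\K)$, and let $\K_{j\to\tv}$ be $\K$ with $\kv_j$ replaced by $\tv$. The charge operator is
\begin{equation}\label{Gamma}
\Gamma_\la=2\pi^2\sqrt L+\sum_{j=1}^nX_j,\qquad X_j\eta(\K)=\int_{\R^3}\dd\tv\,\frac{\eta(\K_{j\to\tv})}{h(\tv,\K)+\la}.
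\end{equation}
For $u=w+\G_\la\eta$ with $w\in H^2_\f$, the Skornyakov--Ter-Martirosyan (STM) boundary condition at unitarity is
\begin{equation}\label{STM}
\int_{\R^3}\dd\tv\,w(\tv,\K)=\Gamma_\la\eta(\K).
\end{equation}
It says that $\int_{t<R}\dd\tv\,u(\tv,\K)=4\pi R\,\eta(\K)+o(1)$ as $R\to\infty$.

The standard realization of \eqref{STM} comes from the quadratic form \cite{DFT,CDFMT1}
\[
\F_\infty[w+\G_\la\xi]=\|(h+\la)^{1/2}w\|^2-\la\|w+\G_\la\xi\|^2+N(\xi,\Gamma_\la\xi),
\]
with $w\in H^1_\f$ and $\xi\in H^{1/2}_\f$. Its stability is measured by
\begin{equation}\label{kappa}
\kappa_N(m)=\inf_{0\ne\xi\in H^{1/2}_\f}\frac{(\xi,\Gamma_\la\xi)}{\|\xi\|_{1/2}^2},\qquad \|\xi\|^2_{1/2}=2\pi^2\int\sqrt L\,|\xi|^2 ,
\end{equation}
which by scaling does not depend on $\la$. The form is closed and positive if $\kappa_N>0$, and unbounded from below if $\kappa_N<0$.

One has $\kappa_2>0$ for $m>m^\star\simeq(13.607)^{-1}$. The criterion of \cite{CDFMT1} gives $\kappa_3>0$ for $1/m<5.29$ and $\kappa_4>0$ for $1/m<3.12$ (see also \cite{M1}). Moser and Seiringer \cite{MS} obtained $\inf_N\kappa_N>0$ for $m\ge0.36$. Numerically, the thresholds lie at $1/m\simeq13.384$ for $N=3$ \cite{CMP} and at $1/m\simeq13.279$ for $N=4$ \cite{BP}. So for $N\geq3$ the published proofs do not reach the masses at which a three-body resonance can exist.

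For $N=2$, the resonant Hamiltonians were constructed by Correggi, Dell'Antonio, Finco, Michelangeli and Teta \cite{CDFMT2}; see also \cite{M2,MO,KM,WC}. In this case $\Gamma_\la=\gamma_\la$, where
\[
\gamma_Mf(\pv)=2\pi^2\sqrt{(1-\theta^2)p^2+M}\,f(\pv)+\int_{\R^3}\frac{\dd\pv'\,f(\pv')}{p^2+p'^2+2\theta\,\pv\cdot\pv'+M}.
\]
We take the following fact from \cite[Sections 2.1, 3.2 and Appendix A]{CDFMT2}. There is a continuous increasing bijection $s=s(m)$ from $(m^\star,\mss)$ onto $(0,1)$, with $\mss\simeq(8.62)^{-1}$, such that
\begin{equation}\label{zero}
\gamma_0\sigma_0=0\quad\text{pointwise, where}\quad\sigma_0(\pv)=p^{s-3}\,\pv .
\end{equation}
The idea of \cite{CDFMT2} is to add the components of $\sigma_0$ to the space of charges. At large momenta they are not in $H^{1/2}$. However, they are in $H^{-1/2}$ as long as $s<1$, and this suffices for their potential to be square integrable.

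To our knowledge, no such construction is available for $N\ge3$. There the coefficient of the singular charge is a function of the remaining momenta, and the singularities of different pairs of fermions are coupled by exchange terms. These terms scale like the leading one, so taking $\la$ large does not make them small.

The aim of this paper is to carry out the construction, using the mechanism that determines $\mss$ in \cite{CDFMT2} as the source of a small parameter. As $s\to1$, the singular charge is about to leave $H^{-1/2}$, and its self-energy grows like $(1-s)^{-1}$. We show that the exchange terms stay bounded, uniformly in $N$. This agrees with the heuristic picture in \cite{NST} of weakly coupled trimers. The problem is thereby reduced to the inequality $\kappa_N(\mss)>0$, which we prove for $N=3,4$.

Section 2 contains the statements and Section 3 the proofs. The Appendices treat the operator $\gamma_M$ and the admissible charges.

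\section{Main Results}

We first define the quadratic form and state when it is closable. Then we describe the associated operator and the bottom of its spectrum.

We fix $m_0\in[1/8.7,\mss)$ with $s(m_0)\ge1/2$. Except in Theorem \ref{thm:stab}, its proof and Lemma \ref{lem:schur}, we assume $m\ge m_0$ and $m\le\mss$, with $m<\mss$ whenever $s$ appears. Constants $C,c>0$ do not depend on $N$, $m$ or $\la$.

\subsection{Quadratic form}

Let $\cK_j$ be $\K$ with $\kv_j$ omitted, and set
\[
\pv_j=\kv_j+b\sum_{l\ne j}\kv_l,\qquad \mu_j=(1-\theta)\Big(\sum_{l\ne j}k_l^2+b\Big|\sum_{l\ne j}\kv_l\Big|^2\Big),\qquad M_j=\mu_j+\la .
\]
Completing squares, with $\pv'=\tv+b\sum_{l\ne j}\kv_l$, gives
\begin{equation}\label{squares}
L=(1-\theta^2)p_j^2+M_j,\qquad h(\tv,\K)+\la=p_j^2+p'^2+2\theta\,\pv_j\cdot\pv'+M_j .
\end{equation}
Hence, for fixed $\cK_j$, the operator $\Gamma^{(j)}:=2\pi^2\sqrt L+X_j$ acts as $\gamma_{M_j}$ in the variable $\pv_j$.

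A \emph{three-body charge} is an antisymmetric function $\rho:\R^{3(N-2)}\to\mathbb C^3$. For $N=2$ it is simply a vector. We write $\mu$ and $M$ for $\mu_j$ and $M_j$ viewed as functions of the argument of $\rho$. Put
\[
\sigma_M=\sigma_0\,\mathbf 1_{\{p^2>M\}},\qquad \Sigma_j(\K)=(-1)^{j+1}\sigma_{M_j}(\pv_j)\cdot\rho(\cK_j).
\]

\begin{definition}[Resonant form]\label{def:form}
Let $\mathcal C$ be the space of charges
\begin{equation}\label{eta}
\eta=\xi_0+\sum_{j=1}^n\Sigma_j ,
\end{equation}
where $\xi_0$ and $\rho$ are antisymmetric, bounded and compactly supported. Let $\beta$ be a Hermitian $3\times3$ matrix. For $u=w+\G_\la\eta$ with $w\in H^1_\f$ and $\eta\in\mathcal C$, we set
\begin{equation}\label{form}
\F_\beta[u]=\|(h+\la)^{1/2}w\|^2-\la\|u\|^2+N\big\{(\eta,\Gamma_\la\eta)+n(\rho,\beta\rho)\big\},
\end{equation}
where $\Gamma_\la\eta$ is computed pointwise from \eqref{Gamma}.
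\end{definition}

The integral $(\eta,\Gamma_\la\eta)$ converges absolutely and is real (Proposition \ref{pro:split}). The decomposition of $u$ is unique, and $\F_\beta$ does not depend on $\la$ (Appendix \ref{app:B}). It follows that $\F_0$ is homogeneous under dilations. It describes the scale-invariant system of \cite{NST}.

\begin{theorem}[Closure of $\F_\beta$]\label{thm:closed}
For every $\kappa>0$ there is $\delta>0$, independent of $N$, with the following property. Suppose that $N\ge2$, $\kappa_N(\mss)\ge\kappa$ and $\mss-\delta<m<\mss$. Then $\F_\beta$ is closable and bounded from below for every $\beta$, and it is positive if $\beta\ge0$. The domain of the closure consists of all $u=w+\G_\la\eta$ with $\eta$ as in \eqref{eta} and
\[
w\in H^1_\f(\R^{3N}),\qquad \xi_0\in H^{1/2}_\f(\R^{3n}),\qquad \rho\in H^s_\f(\R^{3(N-2)};\mathbb C^3).
\]
\end{theorem}

\begin{theorem}[Stability of the $3+1$ and $4+1$ systems]\label{thm:stab}
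One has
\[
\kappa_3(m)\ge0.01\quad\text{for }m\ge1/10,\qquad\qquad \kappa_4(m)\ge0.003\quad\text{for }m\ge1/8.7 .
\]
\end{theorem}

Since $\mss>1/8.7$, the two theorems combine to give our main conclusion.

\begin{corollary}[Four and five particles]\label{cor}
There is $\delta>0$ such that the conclusions of Theorem \ref{thm:closed}, and of Theorems \ref{thm:op} and \ref{thm:spec} below, hold for $N=3$ and $N=4$, for all $m\in(\mss-\delta,\mss)$ and all $\beta$.
\end{corollary}

\begin{remark}[The hypothesis on $\kappa_N$]
For $\rho=0$ the form $\F_\beta$ reduces to $\F_\infty$, so it is unbounded from below whenever $\kappa_N(m)<0$. As $\kappa_N$ is continuous in $m$, the hypothesis of Theorem \ref{thm:closed} is therefore necessary, except possibly when $\kappa_N(\mss)=0$. For the same reason, the numerical results of \cite{CMP,BP} indicate that Corollary \ref{cor} cannot hold on all of $(m^\star,\mss)$.
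\end{remark}

\begin{remark}[The case $N=2$]
For $N=2$, $\eta\in\mathcal C$ and $\xi=\eta-\sigma_0\cdot\rho$, equation \eqref{zero} and Fubini's theorem give $(\eta,\gamma_0\eta)=(\xi,\gamma_0\xi)$. Letting $\la\to0$ in \eqref{form}, one recovers the forms of \cite{CDFMT2}, up to the normalization of $\beta$.
\end{remark}

\subsection{Self-adjoint extensions of the STM operator}

To describe the operator we need the analogue of $\sigma_0$ at negative energy. The following lemma is proved in Appendix \ref{app:A}.

\begin{lemma}[Resonance function]\label{lem:psi}
There are real vector-valued functions $\psi_M(\pv)=M^{(s-2)/2}\psi_1(\pv/\sqrt M)$, $M>0$, and a number $\nu=\nu(m)$ such that:
\begin{enumerate}
\item[(a)] $\gamma_M\psi_M=0$ and $\chi_M:=\sigma_M-\psi_M\in H^{1/2}(\R^3)$;
\item[(b)] $|\psi_M(\pv)|\le C(p^2+M)^{(s-2)/2}$;
\item[(c)] $\int\dd\pv\,\psi_M\,\gamma_M(\sigma_M\cdot v)=\nu M^sv$ for all $v\in\mathbb C^3$, with absolute convergence;
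\item[(d)] $\nu\ge c/(1-s)-C$.
\end{enumerate}
\end{lemma}

Let $H_\beta$ be the self-adjoint operator associated with the closure of $\F_\beta$.

\begin{theorem}[Domain of $H_\beta$]\label{thm:op}
Assume the hypotheses of Theorem \ref{thm:closed}. An element $u=w+\G_\la\eta$ of the form domain lies in the domain of $H_\beta$ if and only if $w\in H^2_\f$, the STM condition \eqref{STM} holds, and
\begin{equation}\label{3bc}
\beta\rho(\cK_1)=\int_{\R^3}\dd\kv_1\,\psi_{M_1}(\pv_1)\,\big[\Gamma^{(1)}(\eta-\Sigma_1)\big](\K)\qquad\text{for a.e.\ }\cK_1 .
\end{equation}
In that case $(H_\beta+\la)u=(h+\la)w$. In particular, $H_\beta$ extends the STM operator, defined by \eqref{STM} with rapidly decreasing charges.
\end{theorem}

Let $\beta_-\ge0$ be the negative part of the lowest eigenvalue of $\beta$, and set $\la_\beta=(\beta_-/\nu)^{1/s}$. The proof of Theorem \ref{thm:closed} shows that $\nu>0$.

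\begin{theorem}[Absence of binding]\label{thm:spec}
Under the same hypotheses, the infimum of the spectrum of $H_\beta$ equals $-\la_\beta$, whatever the value of $N$. If $\la_\beta>0$, then $-\la_\beta$ is an eigenvalue for $N=2$ and is not an eigenvalue for $N\ge3$.
\end{theorem}

Thus there is no four- or five-body bound state at or below the energy of the trimer.

\begin{remark}[The three-body condition]
In \eqref{3bc} the momenta $\cK_1$ are only parameters. For each of their values, \eqref{3bc} is the boundary condition of the three-particle problem. Its right-hand side vanishes if $\eta-\Sigma_1$ decays rapidly in $\kv_1$, so it depends only on the subleading tail of the charge. For $N=2$ that tail is analyzed in \cite[Proposition 2.2]{CDFMT2}.
\end{remark}

\begin{remark}[What is not proved]
We do not prove that $\kappa_N(\mss)>0$ for $N\ge5$, and we do not compute $\delta$. A bound $\inf_N\kappa_N(\mss)>0$ would give one window valid for all $N$. The gas of \cite{NST} with more than one light particle is not treated here.
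\end{remark}

\section{Proofs}

\subsection{Closedness of the quadratic form}

We write $A\asymp B$ for $cB\le A\le CB$. By the definition of $\mu_j$ we have $|\pv_j-\kv_j|^2\le CM_j$. Together with \eqref{squares}, this gives
\begin{equation}\label{comp}
L\asymp p_j^2+M_j\asymp k_j^2+M_j,\qquad h(\tv,\K)+\la\ge c\,(t^2+k_j^2+M_j).
\end{equation}
Moreover $\sum_jk_j^2\le CL$ and $\sum_{l\ne j}k_l^2\le C\mu_j$. Define
\[
\omega_l=(k_l^2/L)^{5/4},\qquad \|f\|_{(l)}^2=\int\sqrt L\,\omega_l\,|f|^2 .
\]
Then
\begin{equation}\label{sumomega}
\sum_l\omega_l\le C,\qquad\sum_l\|\xi\|_{(l)}^2\le C\|\xi\|_{1/2}^2 .
\end{equation}
The use of such weights to obtain bounds uniform in $N$ is due to \cite{MS}, where the exponent is $1$. We need an exponent larger than $1$ to control the singular charges uniformly as $s\to1$. It must be smaller than $3/2$ for $1/\omega_l$ to be locally integrable.

\begin{lemma}[Exchange terms]\label{lem:X}
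One has $\int|f|\,X_l|g|\le C\|f\|_{(l)}\|g\|_{(l)}$.
\end{lemma}

\begin{proof}
Fix $\cK_l$ and scale $M_l$ to $1$. Write $\langle t\rangle=(1+t^2)^{1/2}$. By \eqref{comp}, it suffices to show that the kernel
\[
\frac{v(\tv)v(\tv')}{1+t^2+t'^2},\qquad v(\tv)=\langle t\rangle^{3/4}t^{-5/4},
\]
defines a bounded operator on $L^2(\R^3)$. This follows from Schur's test with the function $v/\langle t\rangle$, because
\[
\int\dd\tv'\,\frac{v(\tv')^2\langle t'\rangle^{-1}}{1+t^2+t'^2}\le\int\dd\tv'\,\frac{t'^{-2}+t'^{-5/2}}{\langle t\rangle^2+t'^2}\le\frac C{\langle t\rangle}.\qedhere
\]
\end{proof}

For $\rho\in H^s_\f$ we define
\[
\Xi_j=(-1)^{j+1}\psi_{M_j}(\pv_j)\cdot\rho(\cK_j),\qquad \Xi^{(l)}=\sum_{j\ne l}\Xi_j,\qquad T[\rho]=\int(M^s-\la^s)|\rho|^2 .
\]
By scaling and Lemma \ref{lem:psi}(a), $\|\Sigma_j-\Xi_j\|_{1/2}^2$ is bounded by a multiple of $\int M^s|\rho|^2$. We may therefore rewrite \eqref{eta} as
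\begin{equation}\label{eta2}
\eta=\xi+\sum_j\Xi_j,\qquad \xi=\xi_0+\sum_j(\Sigma_j-\Xi_j),
\end{equation}
and $(\xi_0,\rho)\mapsto(\xi,\rho)$ is an isomorphism of $H^{1/2}_\f\oplus H^s_\f$. The advantage of \eqref{eta2} is that $\Gamma^{(j)}\Xi_j=0$.

\begin{lemma}[Singular charges]\label{lem:sing}
One has
\[
\sum_l\Big\|\sum_{j\ne l}|\Xi_j|\Big\|_{(l)}^2+\sum_{j\ne l}\int\sqrt L\,|\Xi_j||\Xi_l|\le Cn\,T[\rho].
\]
\end{lemma}

\begin{proof}
By \eqref{sumomega} and the Cauchy--Schwarz inequality,
\[
\Big(\sum_{j\ne l}|\Xi_j|\Big)^2\le C\sum_{j\ne l}\frac{|\Xi_j|^2}{\omega_j},\qquad 2|\Xi_j||\Xi_l|\le\frac{\omega_l}{\omega_j}|\Xi_j|^2+\frac{\omega_j}{\omega_l}|\Xi_l|^2 .
\]
Since $\sum_{l\ne j}\omega_l/\omega_j\le C(\mu_j/k_j^2)^{5/4}$, both sums in the statement are bounded by
\[
C\sum_j\int\sqrt L\,|\Xi_j|^2\Big(\frac{\mu_j}{k_j^2}\Big)^{5/4}\le Cn\int|\rho|^2\mu^{5/4}\int_{\R^3}\dd\tv\,\frac{(t^2+M)^{s-3/2}}{t^{5/2}} .
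\]
Here we used Lemma \ref{lem:psi}(b) and \eqref{comp}. The inner integral is at most $CM^{s-5/4}$, uniformly for $1/2\le s\le1$. Finally, by concavity,
\[
\mu^{5/4}M^{s-5/4}\le\mu M^{s-1}\le(M^s-\la^s)/s .\qedhere
\]
\end{proof}

For every $\eta$ as in \eqref{eta2}, it follows that the integrals defining $\Gamma_\la\eta$ converge almost everywhere, and
\begin{equation}\label{Geta}
\Gamma_\la\eta=\Gamma_\la\xi+\sum_lX_l\Xi^{(l)}\in H^{-1/2}.
\end{equation}
Also, $X_l\Xi_l=-2\pi^2\sqrt L\,\Xi_l$ gives
\begin{equation}\label{Xeta}
X_l\eta=X_l\xi+X_l\Xi^{(l)}-2\pi^2\sqrt L\,\Xi_l .
\end{equation}
Hence $(\Xi_j,X_l\eta)$ converges absolutely for $j\ne l$.

\begin{proposition}[Splitting of the form]\label{pro:split}
For $\eta\in\mathcal C$, the integral $(\eta,\Gamma_\la\eta)$ converges absolutely and equals
\begin{equation}\label{Phi}
\Phi[\xi,\rho]:=(\xi,\Gamma_\la\xi)+n\nu\int M^s|\rho|^2+\mathcal R,
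\end{equation}
where
\[
\mathcal R=2\,\mathrm{Re}\sum_l(\xi,X_l\Xi^{(l)})+\sum_l(\Xi^{(l)},X_l\Xi^{(l)})-2\pi^2\sum_{j\ne l}(\Xi_j,\sqrt L\,\Xi_l).
\]
For all $(\xi,\rho)\in H^{1/2}_\f\oplus H^s_\f$,
\begin{equation}\label{R}
|\mathcal R|\le C_1\big(\|\xi\|_{1/2}\sqrt{nT[\rho]}+nT[\rho]\big),
\end{equation}
with $C_1$ independent of $N$, $m$ and $\la$.
\end{proposition}

\begin{proof}
We write
\[
(\eta,\Gamma_\la\eta)=(\xi,\Gamma_\la\eta)+\sum_l(\Xi^{(l)},X_l\eta)+\sum_j(\Xi_j,\Gamma^{(j)}\eta).
\]
By \eqref{Geta} and \eqref{Xeta}, the first two terms converge absolutely and add up to $(\xi,\Gamma_\la\xi)+\mathcal R$.

In the last term, $\cK_j$ ranges over a bounded set. The function $f=\eta-\Sigma_j$ is bounded. It vanishes for large $k_j$, because $\kv_j$ is an argument of $\rho$ in every $\Sigma_l$ with $l\ne j$. So the kernel of $X_j$ applied to $|f|$ decays like $p_j^{-2}$, which is integrable against $p_j^{s-2}$ since $s<1$. Fubini's theorem gives
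\[
(\Xi_j,\Gamma^{(j)}f)=(\Gamma^{(j)}\Xi_j,f)=0 .
\]
By Lemma \ref{lem:psi}(c), the remaining part is $(\Xi_j,\Gamma^{(j)}\Sigma_j)=\nu\int M^s|\rho|^2$. This proves \eqref{Phi}. The bound \eqref{R} follows from Lemmas \ref{lem:X} and \ref{lem:sing} and from \eqref{sumomega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Changing $m$ to $m'$ multiplies $h+\la$ and $L$ by factors $1+O(|m-m'|)$, uniformly in $N$. By Lemma \ref{lem:X} and \eqref{sumomega}, $\kappa_N$ is then Lipschitz continuous in $m$, uniformly in $N$. Using also Lemma \ref{lem:psi}(d) and $s(m)\to1$, we can choose $\delta$, depending only on $\kappa$, so that
\[
\kappa_N(m)\ge\kappa/2,\qquad \nu(m)\ge2C_1^2/\kappa+2C_1\qquad\text{for }\mss-\delta<m<\mss .
\]
From \eqref{R} we get $|\mathcal R|\le\frac\kappa4\|\xi\|_{1/2}^2+\frac{n\nu}2T[\rho]$. Therefore, for every $\la>0$,
\begin{equation}\label{coercive}
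\Phi[\xi,\rho]+n(\rho,\beta\rho)\ge\frac\kappa4\|\xi\|_{1/2}^2+\frac{n\nu}2T[\rho]+n(\nu\la^s-\beta_-)\|\rho\|^2 .
\end{equation}

Let $\mathcal V=H^1_\f\oplus H^{1/2}_\f\oplus H^s_\f$. By Lemma \ref{lem:unique}, the map $(w,\xi,\rho)\mapsto u$ from $\mathcal V$ to $L^2_\f$ is bounded and injective. Its range contains $H^1_\f$ and is therefore dense. The triples coming from Definition \ref{def:form} are dense in $\mathcal V$, and on them
\begin{equation}\label{closedform}
\F_\beta[u]+\la\|u\|^2=\|(h+\la)^{1/2}w\|^2+N\big\{\Phi[\xi,\rho]+n(\rho,\beta\rho)\big\}.
\end{equation}
The right-hand side is continuous on $\mathcal V$. If $\la>\la_\beta$, then by \eqref{coercive} it is equivalent to the squared norm of $\mathcal V$. So it defines a closed form, which is the closure of $\F_\beta+\la$. Letting $\la\downarrow\la_\beta$ we obtain $\F_\beta\ge-\la_\beta$.

By Lemma \ref{lem:lambda}, the description of the domain and formula \eqref{closedform} hold for every $\la>0$.
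\end{proof}

\subsection{Self-adjoint extensions}

\begin{proof}[Proof of Theorem \ref{thm:op}]
We test the sesquilinear form associated with \eqref{closedform} against $u'=w'+\G_\la\eta'$, with charges $(\xi',\rho')$. The relation $(H_\beta+\la)u=f$ means that the result equals $(u',f)$ for all $u'$.

(a) Take $\eta'=0$. We find $w\in H^2_\f$ and $f=(h+\la)w$. Put $\tau w(\K)=\int\dd\tv\,w(\tv,\K)$. By the Cauchy--Schwarz inequality $\tau w\in H^{1/2}$, and by antisymmetry
\[
(\G_\la\eta',f)=N(\eta',\tau w)\qquad\text{for all }\eta'\in H^{-1/2}_\f .
\]

(b) Take $w'=0$ and $\rho'=0$. By \eqref{Phi} and \eqref{Geta} we get $(\xi',\Gamma_\la\eta)=(\xi',\tau w)$. This is \eqref{STM}.

(c) Take $w'=0$ and $\xi'=0$. By \eqref{Phi}, \eqref{Xeta} and step (b) we get
\[
n\big(\rho',(\nu M^s+\beta)\rho\big)+\sum_j\sum_{l\ne j}(\Xi'_j,X_l\eta)=\sum_j(\Xi_j',\Gamma_\la\eta).
\]
All terms converge absolutely, because $\Gamma_\la\eta=\tau w\in H^{1/2}$ and $\Xi'_j\in H^{-1/2}$. Subtracting and using antisymmetry,
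\[
\big(\rho',(\nu M^s+\beta)\rho\big)=(\Xi_1',\Gamma^{(1)}\eta).
\]
Since $\rho'$ is arbitrary, Lemma \ref{lem:psi}(c) turns this into \eqref{3bc}.

The three classes of test functions span the form domain and each step is reversible, so the conditions are also sufficient. If $\eta$ decreases rapidly, then $\rho=0$. In that case \eqref{3bc} holds by Fubini's theorem and $\gamma_M\psi_M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We already know that $H_\beta\ge-\la_\beta$. If $\la_\beta=0$, the bound is sharp because $\F_\beta$ is the free form on $H^1_\f$.

Let $\la_\beta>0$, and let $v$ be a unit vector with $\beta v=-\beta_-v$. Take $w=0$, $\xi=0$ and $\rho=v\varphi$, where $\varphi$ is antisymmetric, normalized and supported near the origin ($\varphi=1$ if $N=2$). Then $T[\rho]$ is as small as we wish, and by \eqref{closedform} and \eqref{R},
\[
\F_\beta[u]+\la\|u\|^2\le Nn\big\{\nu\la^s-\beta_-+(\nu+C_1)T[\rho]\big\}.
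\]
For any $\la<\la_\beta$ this can be made negative. Hence the infimum of the spectrum is $-\la_\beta$.

Now take $\la=\la_\beta$. For $N=2$ we have $T[\rho]=0$, so the function above is a minimizer and thus an eigenfunction. For $N\ge3$ we have $\mu>0$ almost everywhere. Then \eqref{coercive} shows that \eqref{closedform} is strictly positive for $u\ne0$.
\end{proof}

\subsection{Stability for three and four fermions}

Let $R_j$ be the reflection $\pv_j\mapsto-\pv_j$ at fixed $\cK_j$, and set
\[
x_j=\frac{(1-\theta^2)p_j^2}L\in[0,1],\qquad \Lambda(m)=\frac6{13\pi(1-\theta^2)} .
\]
The map $R_j$ preserves $L$, $x_j$ and the Lebesgue measure. Lemma \ref{lem:schur}, applied for fixed $\cK_j$, gives
\begin{equation}\label{Xj}
(\xi,X_j\xi)\ge-2\pi^2\Lambda(m)\int\sqrt L\,x_j\,\Big|\frac{\xi-\xi\circ R_j}2\Big|^2 .
\end{equation}
That only the odd part of $\xi$ contributes negatively is known from \cite{CDFMT1,MS}. We gain by keeping the reflections when we sum over $j$, and estimating the sum as one would a weighted graph Laplacian.

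\begin{lemma}[Sum over reflections]\label{lem:refl}
Let $a\ge0$ and $S=\sum_lx_l(1+ax_l)$. Suppose that
\begin{equation}\label{SS}
S+S\circ R_j\le2A(1+ax_j)\qquad\text{for all }j .
\end{equation}
Then $\kappa_N(m)\ge1-A\Lambda(m)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
|\xi-\xi\circ R_j|^2\le(S+S\circ R_j)\Big(\frac{|\xi|^2}S+\frac{|\xi|^2}S\circ R_j\Big).
\]
So the integral in \eqref{Xj} is at most $A\int\sqrt L\,x_j(1+ax_j)S^{-1}|\xi|^2$. The sum of these bounds over $j$ is $A\int\sqrt L\,|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We verify \eqref{SS}. By symmetry we may take $j=1$.

\emph{Reduction to a polynomial inequality.} Choose unit vectors $e_1,\dots,e_n\in\R^n$ with $e_j\cdot e_l=b$ for $j\ne l$. For each Cartesian index $\alpha=1,2,3$, set
\[
Z^\alpha=\sqrt{(1-\theta^2)/L}\,\sum_lk_l^\alpha e_l\in\R^n .
\]
Then $x_l=\sum_\alpha(e_l\cdot Z^\alpha)^2$ and $\sum_\alpha|Z^\alpha|^2=1-\la/L\le1$. The map $R_1$ acts on each $Z^\alpha$ as the orthogonal reflection along $e_1$.

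Thus the vector $(x_l,\,x_l\circ R_1)_l$ is a convex combination of $0$ and of the corresponding vectors for single unit vectors $Z\in\R^n$. In these variables the left-hand side of \eqref{SS} is convex and the right-hand side is affine. So it suffices to treat $x_l=(e_l\cdot Z)^2$ with $|Z|=1$.

\emph{The case $n=3$.} Put $B=1+b-2b^2$ and $B'=1-b\le B$. In suitable orthonormal coordinates,
\[
e_1\cdot Z=z_1,\qquad e_{2,3}\cdot Z=bz_1+\sqrt{B/2}\,z_2\pm\sqrt{B'/2}\,z_3 .
\]
With $(U,V,W)=(z_1^2,z_2^2,z_3^2)$, so that $U+V+W=1$, we find
\begin{multline*}
\tfrac12(S+S\circ R_1)=(U+V+W)\big[(1+2b^2)U+BV+B'W\big]\\
+a\big[(1+2b^4)U^2+\tfrac12B^2V^2+\tfrac12B'^2W^2+6b^2U(BV+B'W)+3BB'VW\big].
\end{multline*}
We compare coefficients with $A(1+aU)=A(U+V+W)\big((1+a)U+V+W\big)$. Then \eqref{SS} holds if $A$ is at least each of
\begin{equation}\label{four}
\frac{1+2b^2+a(1+2b^4)}{1+a},\quad B+\frac{aB^2}2,\quad\frac{1+2b^2+B+6ab^2B}{2+a},\quad\frac{B+B'+3aBB'}2 .
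\end{equation}

\emph{The case $n=2$.} Put $B=1-b^2$, so that $e_1\cdot Z=z_1$ and $e_2\cdot Z=bz_1+\sqrt B\,z_2$. Now
\[
\tfrac12(S+S\circ R_1)=(U+V)\big[(1+b^2)U+BV\big]+a\big[(1+b^4)U^2+B^2V^2+6b^2BUV\big].
\]
Hence \eqref{SS} holds if $A$ is at least each of
\begin{equation}\label{three}
\frac{1+b^2+a(1+b^4)}{1+a},\qquad B+aB^2,\qquad\frac{2+6ab^2B}{2+a}.
\end{equation}

\emph{Choice of the parameters.} The function $\Lambda$ is decreasing in $m$.
\begin{itemize}
\item Let $m\ge1/7$ and take $a=0$. Since $0<b<1/2$, all numbers in \eqref{four} and \eqref{three} are at most $3/2$. Also $\Lambda\le0.627$, so $A\Lambda\le0.941$.
\item Let $n=2$ and $1/10\le m\le1/7$, and take $a=5/9$. Here $7/15\le b\le10/21$. The numbers in \eqref{three} are at most $1.165$, $1.123$ and $1.11$. Also $\Lambda\le0.847$, so $A\Lambda\le0.987$.
\item Let $n=3$ and $1/8.7\le m\le1/7$, and take $a=5/9$. Here $7/15\le b\le87/184$, so $B\le232/225$ and $B'\le8/15$. The numbers in \eqref{four} are at most $1.324$, $1.327$, $1.28$ and $1.25$. Also $\Lambda\le0.7513$, so $A\Lambda\le0.997$.
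\end{itemize}
Lemma \ref{lem:refl} concludes the proof.
\end{proof}

\appendix

\section{The Three-Particle Operator}\label{app:A}

In this Appendix $X$ is the integral part of $\gamma_M$, and $L=(1-\theta^2)p^2+M$.

\begin{lemma}[Lower bound for $X$]\label{lem:schur}
Let $m>0$ and $M>0$, and let $f^-$ be the odd part of $f\in H^{1/2}(\R^3)$. Then
\[
(f,Xf)\ge-\frac{12\pi}{13}\int\dd\pv\,\frac{p^2}{\sqrt L}\,|f^-(\pv)|^2 .
\]
\end{lemma}

\begin{proof}
The operator $X$ commutes with parity. On even functions its kernel is
\[
\int_0^\infty\dd r\,e^{-r(p^2+p'^2+M)}\cosh(2r\theta\,\pv\cdot\pv'),
\]
which is positive semidefinite. In the sector of odd angular momentum $\ell$, its kernel with respect to $p^2\dd p$ is
\[
-\frac{2\pi}{\theta pp'}\,Q_\ell(y),\qquad y=\frac{p^2+p'^2+M}{2\theta pp'}>1 .
\]
Here $Q_\ell$ is the Legendre function of the second kind. The representation
\[
Q_\ell(y)=\int_0^\infty\dd r\,\big(y+\sqrt{y^2-1}\,\cosh r\big)^{-\ell-1}
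\]
shows that $0<Q_\ell\le Q_1$ for $\ell\ge1$. Schur's test with the function $p^{-2}$, in each sector, gives
\[
(f,Xf)\ge-\frac{2\pi}\theta\int\dd\pv\,|f^-(\pv)|^2\,p\,J(p),\qquad J(p)=\int_0^\infty\frac{\dd p'}{p'}\,Q_1(y).
\]

To compute $J$, put $p'=e^r\sqrt{p^2+M}$ and $\zeta=\theta p/\sqrt{p^2+M}$, so that $y=\zeta^{-1}\cosh r$. Since $Q_1(y)=\int_0^1t^2(y^2-t^2)^{-1}\dd t$,
\[
J=\int_0^1\dd t\int_\R\frac{\zeta^2t^2\,\dd r}{\cosh^2r-\zeta^2t^2}=\int_0^1\dd t\,\frac{2\zeta t\arcsin(\zeta t)}{\sqrt{1-\zeta^2t^2}}=2\Big(1-\frac{\arctan Y}Y\Big),
\]
where $Y=\zeta/\sqrt{1-\zeta^2}=\theta p/\sqrt L$.

It remains to show that $Y-\arctan Y\le\frac3{13}Y^2$. The function $\frac3{13}Y^2-Y+\arctan Y$ vanishes at $0$, and its derivative is
\[
\frac{Y(2Y-3)(3Y-2)}{13(1+Y^2)} .
\]
Its only local minimum on $(0,\infty)$ is therefore at $Y=3/2$, where it equals $\arctan\frac32-\frac{51}{52}>0.002$. Hence $J\le\frac6{13}\,\theta p/\sqrt L$, as required.
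\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
By scaling we may take $M=1$. Write $D=p^2+p'^2+2\theta\,\pv\cdot\pv'\asymp p^2+p'^2$. For $M'\ge0$, the part of $(D+M')^{-1}$ which is odd in $\pv'$ is bounded by $Cpp'(p^2+p'^2+M')^{-2}$. Only this part acts on odd functions.

\emph{Step 1: the source term.} Let $z=\gamma_1\sigma_1$. For $p\le1$, the bound on the odd part gives
\[
|z|\le C\int_{p'>1}\dd\pv'\,p'^{s-5}\le C .
\]
For $p>1$, equation \eqref{zero} gives
\begin{equation}\label{z}
z=(\gamma_1-\gamma_0)\sigma_1-\gamma_0(\sigma_0-\sigma_1).
\end{equation}
The second term is $O(p^{-3})$, again by the bound on the odd part. The first is bounded by
\[
Cp^{s-3}+C\int_0^\infty\frac{p'^s\,\dd p'}{(p^2+p'^2)^2}\le Cp^{s-3}.
\]
So $|z|\le C\langle p\rangle^{s-3}$, and $z$ is bounded in $H^{-1/2}$ uniformly in $m$.

\emph{Step 2: the correction.} The form of $\gamma_1$ is bounded on $H^{1/2}$ by Lemma \ref{lem:X}. By Lemma \ref{lem:schur} it is at least $(1-\Lambda(m))\|\cdot\|_{1/2}^2$, and $1-\Lambda(m)\ge0.24$. The Lax--Milgram theorem gives a unique $\chi_1\in H^{1/2}$ with $\gamma_1\chi_1=z$, and $\|\chi_1\|_{1/2}\le C$. By uniqueness, $\chi_1$ is real and covariant under rotations. Set $\psi_1=\sigma_1-\chi_1$. Then (a) holds.

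Since $(D+1)^{-2}\le C\langle p\rangle^{-1}\langle p'\rangle^{-3}$, the Cauchy--Schwarz inequality gives $|X\chi_1|\le C\langle p\rangle^{-1/2}$. The equation $2\pi^2\sqrt L\,\chi_1=z-X\chi_1$ then yields $|\chi_1|\le C\langle p\rangle^{-3/2}$. As $s\ge1/2$, this proves (b).

\emph{Step 3: the constant $\nu$.} The matrix $\int\psi_1\otimes z$ converges absolutely because $s<1$. It commutes with rotations, so it is a multiple $\nu$ of the identity. This is (c). By \eqref{z} and the bounds above,
\[
3\nu=\int\sigma_1\cdot z-\int\chi_1\cdot z\ge\int\sigma_1\cdot(\gamma_1-\gamma_0)\sigma_1-C .
\]
Let $\vartheta$ be the angle between $\pv$ and $\pv'$. The integral part of $\gamma_1-\gamma_0$ contributes
\[
-\int_{p,p'>1}\dd\pv\,\dd\pv'\,\frac{(pp')^{s-2}\cos\vartheta}{D(D+1)},
\]
which is nonnegative because $D$ increases with $\cos\vartheta$. The multiplicative part contributes at least
\[
c\int_1^\infty\dd p\,p^{2s-3}=\frac c{2(1-s)} .
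\]
This proves (d).
\end{proof}

\section{Admissible Charges}\label{app:B}

Constants in this Appendix may depend on $N$, $m$ and $\la$.

\begin{lemma}[Uniqueness of the decomposition]\label{lem:unique}
The map $(w,\xi,\rho)\mapsto w+\G_\la\eta$, with $\eta$ given by \eqref{eta2}, is bounded and injective from $H^1_\f\oplus H^{1/2}_\f\oplus H^s_\f$ to $L^2_\f$.
\end{lemma}

\begin{proof}
Since $\int\dd\tv\,(h(\tv,\K)+\la)^{-2}=\pi^2L^{-1/2}$, the map $\G_\la$ is bounded from $H^{-1/2}$ to $L^2$. By Lemma \ref{lem:psi}(b) and $s<1$,
\[
\int L^{-1/2}|\Xi_j|^2\le C\int M^{s-1}|\rho|^2 .
\]
This proves boundedness.

Suppose that $w+\G_\la\eta=0$. Then
\[
\eta(\K)=-(h(\tv,\K)+\la)\,w(\tv,\K)+\sum_j\eta(\K_{j\to\tv}).
\]
Average this over $t<R$, and take the $L^2$ norm over a bounded set of $\K$. By the Cauchy--Schwarz inequality, the two terms on the right are $O(R^{-1/2})$ and $O(R^{-1})$, because $w\in H^1$ and $\eta\in H^{-1/2}$. Hence $\eta=0$ and $w=0$.

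It follows that $\Xi_1=-\xi-\Xi^{(1)}$, so $\|\Xi_1\|_{(1)}<\infty$ by Lemma \ref{lem:sing}. On the other hand, the integral over $\kv_1$ in this norm diverges wherever $\rho(\cK_1)\ne0$, since $\chi_M\in H^{1/2}$ while $\sigma_M\cdot v\notin H^{1/2}$ for $v\ne0$. So $\rho=0$, and then $\xi=0$.
\end{proof}

\begin{lemma}[Independence of $\la$]\label{lem:lambda}
The space $\mathcal C$, the charges $\eta$ and $\rho$, and the form $\F_\beta$ do not depend on $\la$. A change of $\la$ acts on $(w,\xi,\rho)$ as an isomorphism of $H^1_\f\oplus H^{1/2}_\f\oplus H^s_\f$.
\end{lemma}

\begin{proof}
Let $\la'=\la+d>0$. The function $\sigma_M-\sigma_{M+d}$ is bounded and supported where $p^2$ lies between $M$ and $M+d$. So $\mathcal C$ is unchanged. Moreover, the change of $\Sigma_j$ is bounded in $H^{1/2}$ by the $H^s$ norm of $\rho$.

Next, $w+\G_\la\eta=w'+\G_{\la'}\eta$ with
\[
w'=w+d\,(h+\la')^{-1}\G_\la\eta .
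\]
The correction is bounded in $H^2$ by the $H^{-1/2}$ norm of $\eta$. Together with \eqref{eta2}, this proves the last assertion.

Expanding the square, we obtain
\[
\|(h+\la')^{1/2}w'\|^2=\|(h+\la)^{1/2}w\|^2+d\,\|u\|^2-d\,(\G_{\la'}\eta,\G_\la\eta).
\]
Finally, $d\,(h+\la)^{-1}(h+\la')^{-1}=(h+\la)^{-1}-(h+\la')^{-1}$ and antisymmetry give
\[
d\,(\G_{\la'}\eta,\G_\la\eta)=N\big(\eta,(\Gamma_{\la'}-\Gamma_\la)\eta\big),
\]
where all integrals converge absolutely because $\eta\in H^{-1/2}$. Inserting these two identities in \eqref{form} proves that $\F_\beta$ does not depend on $\la$.
\end{proof}

\begin{thebibliography}{CDFMT2}

\bibitem[BD]{BD} \textsc{Blume D., Daily K.M.}, Breakdown of universality for unequal-mass Fermi gases with infinite scattering length, \emph{Phys. Rev. Lett.} \textbf{105} (2010), 170403.

\bibitem[BP]{BP} \textsc{Bazak B., Petrov D.S.}, Five-body Efimov effect and universal pentamer in fermionic mixtures, \emph{Phys. Rev. Lett.} \textbf{118} (2017), 083002.

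\bibitem[C]{C} \textsc{Castin Y.}, Open questions for strongly interacting Fermi gases with zero-range interactions, arXiv:2410.20866.

\bibitem[CDFMT1]{CDFMT1} \textsc{Correggi M., Dell'Antonio G., Finco D., Michelangeli A., Teta A.}, Stability for a system of $N$ fermions plus a different particle with zero-range interactions, \emph{Rev. Math. Phys.} \textbf{24} (2012), 1250017.

\bibitem[CDFMT2]{CDFMT2} \textsc{Correggi M., Dell'Antonio G., Finco D., Michelangeli A., Teta A.}, A class of Hamiltonians for a three-particle fermionic system at unitarity, \emph{Math. Phys. Anal. Geom.} \textbf{18} (2015), 32; arXiv:1505.04132.

\bibitem[CMP]{CMP} \textsc{Castin Y., Mora C., Pricoupenko L.}, Four-body Efimov effect for three fermions and a lighter particle, \emph{Phys. Rev. Lett.} \textbf{105} (2010), 223201.

\bibitem[DFT]{DFT} \textsc{Dell'Antonio G., Figari R., Teta A.}, Hamiltonians for systems of $N$ particles interacting through point interactions, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{60} (1994), 253--290.

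\bibitem[GC]{GC} \textsc{Gandolfi S., Carlson J.}, Heavy-light few fermion clusters at unitarity, arXiv:1006.5186.

\bibitem[KM]{KM} \textsc{Kartavtsev O.I., Malykh A.V.}, Three two-component fermions with contact interactions: correct formulation and energy spectrum, arXiv:1904.04943.

\bibitem[M1]{M1} \textsc{Minlos R.A.}, On point-like interaction between $n$ fermions and another particle, \emph{Mosc. Math. J.} \textbf{11} (2011), 113--127.

\bibitem[M2]{M2} \textsc{Minlos R.A.}, A system of three quantum particles with point-like interactions, \emph{Russian Math. Surveys} \textbf{69} (2014), 539--564.

\bibitem[MO]{MO} \textsc{Michelangeli A., Ottolini A.}, Multiplicity of self-adjoint realisations of the (2+1)-fermionic model of Ter-Martirosyan--Skornyakov type, \emph{Rep. Math. Phys.} \textbf{81} (2018), 1--38.

\bibitem[MS]{MS} \textsc{Moser T., Seiringer R.}, Stability of a fermionic $N+1$ particle system with point interactions, \emph{Commun. Math. Phys.} \textbf{356} (2017), 329--355.

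\bibitem[NST]{NST} \textsc{Nishida Y., Son D.T., Tan S.}, Universal Fermi gas with two- and three-body resonances, \emph{Phys. Rev. Lett.} \textbf{100} (2008), 090405.

\bibitem[WC]{WC} \textsc{Werner F., Castin Y.}, Unitary gas in an isotropic harmonic trap: symmetry properties and applications, \emph{Phys. Rev. A} \textbf{74} (2006), 053604.

\end{thebibliography}
\end{document}
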